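\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Recognizing graph algebras]{Recognizing graph algebras among all $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for an arbitrary $C^*$-algebra to be stably isomorphic to a graph $C^*$-algebra, and for it to be isomorphic to the $C^*$-algebra of a row-finite graph with no sinks. One condition is an approximation property generalizing approximate finite dimensionality. The others concern ideals, $K$-theory, and unital quotients. For AF-algebras we recover the theorem of Katsura, Sims, and Tomforde. None of the conditions can be omitted.
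\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graph $C^*$-algebras grew out of the Cuntz-Krieger algebras, and much of their structure can be read from the underlying graph. It is harder to decide whether a $C^*$-algebra given in some other way comes from a graph at all.

Drinen proved that every AF-algebra is Morita equivalent to a graph $C^*$-algebra \cite{Dri}. Katsura, Sims, and Tomforde then showed that an AF-algebra is isomorphic to the $C^*$-algebra of a row-finite graph with no sinks exactly when it has no nonzero unital quotient \cite[Theorem~4.7]{KST}. The unital AF graph algebras were identified in \cite{EKRT}, and the extensions of two simple graph algebras that are graph algebras in \cite{EGKRT}. Arklint, Gabe, and Ruiz, extending \cite{AR}, proved that an algebra stably isomorphic to a unital graph algebra is a graph algebra if it has an approximate unit of projections \cite{AGR}. Each of these results starts from an algebra that is AF, has a single nontrivial ideal, or is already known to be stably a graph algebra.

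\vskip1ex
\noindent\textbf{Question:} Which $C^*$-algebras, with no such assumption, are the $C^*$-algebras of row-finite graphs with no sinks?
\vskip1ex

To state the answer we need some terminology. We identify the ideals of $A$ with those of $A\otimes\K$, take projections in $A\otimes\K$, and write $\gen p$ for the ideal generated by $p$. A \emph{p-ideal} is an ideal generated by projections. A p-ideal $I$ is \emph{local} if it has a largest proper p-ideal, which we denote by $I^\circ$. We call $I$ \emph{special} if it is local and of one of the following two kinds.
\begin{itemize}
\item It is \emph{of infinite type} if it is generated by a properly infinite projection.
\item It is \emph{circular} if there is a partial isometry $s$ with $ss^*\le p:=s^*s$ such that $I=\gen p$, $I^\circ=\gen{p-ss^*}$, $p(I/I^\circ)p\cong C(\T)$, and the image of $s$ generates $K_1(C(\T))$. We then call $s$ circular too.
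\end{itemize}
A special ideal is \emph{of Cuntz-Krieger type} if $I^\circ$ is generated by one projection and $K_0(I/I^\circ)$ and $K_1(I/I^\circ)$ are finitely generated of equal rank. A cycle in a graph is \emph{isolated} if it is an entire strongly connected component. Put $\Z_m:=\Z/m\Z$ for $m\ge0$, and consider the following conditions.

\begin{itemize}
\item[(G1)] $A\otimes\K$ is the direct limit of a sequence of $C^*$-algebras of finite graphs $F_n$, with arbitrary connecting maps, such that $s_\mu$ has circular image in the limit for every isolated cycle $\mu$ of every $F_n$.
\item[(G2)] The ideal generated by any properly infinite projection is a finite sum of ideals of infinite type.
\item[(G3)] $K_1(I/I^\circ)$ is free for every ideal $I$ of infinite type.
\item[(G4)] For every p-ideal $J$, every $m\ge0$, and every $\kappa\in K_1(A/J;\Z_m)$, there is a smallest p-ideal $I\supseteq J$ such that $\kappa$ vanishes in $K_1(A/I;\Z_m)$.
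\item[(G5)] If $J$ is a p-ideal and $A/J$ is unital, there are p-ideals $J=J_0\subseteq\dots\subseteq J_n=A$ with $J_k=J_{k-1}+I_k$, where $I_k$ is of Cuntz-Krieger type and $I_k^\circ\subseteq J_{k-1}$.
\end{itemize}

\begin{thmA}
A nonzero $C^*$-algebra is stably isomorphic to a graph $C^*$-algebra if and only if it satisfies \textup{(G1)--(G4)}.
\end{thmA}

\begin{thmB}
For a nonzero $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ has an approximate unit of projections and satisfies \textup{(G1)--(G5)}.
\item $A\cong C^*(E)$ for a row-finite graph $E$ with no sinks.
\end{enumerate}
\end{thmB}

An AF-algebra satisfies (G1) with acyclic graphs and satisfies (G2)--(G4) trivially. It has no special ideals, so (G5) says that it has no nonzero unital quotient. Thus Theorem~B removes the AF hypothesis from \cite[Theorem~4.7]{KST}. No restriction is placed on the number of ideals, on the real rank, or on the mixture of finite and infinite subquotients.

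Condition (G1), like the definition of an AF-algebra, is an approximation property, and we do not reduce it to $K$-theory. It is much weaker than being stably a graph algebra, because the connecting maps need have nothing to do with the graphs (see \S\ref{summary-sec}). Up to isomorphism, we treat graphs with sinks or infinite emitters only when the algebra has no unital quotient (Corollary~\ref{four-classes}).

The proof has two parts. First we build a Cuntz-Krieger family in $A\otimes\K$, finitely many edges at a time, that captures all projections and the $K$-theory of all p-ideals. This is in the spirit of \cite{EHS}, and the use of a two-term complex indexed by ideals follows \cite{BM}. Second, we turn the resulting embedding into an isomorphism by an Elliott intertwining. For this we prove a uniqueness theorem for homomorphisms from finite graph algebras into arbitrary $C^*$-algebras. We formulate it as a coboundary problem, as R\o rdam did for Cuntz algebras \cite{Ror1}, and solve it using theorems of Gabe and Kasparov.

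In \S\ref{prelim-sec} we collect the results that we quote. In \S\ref{lemmas-sec} we derive consequences of (G1) and prove the uniqueness theorem. The graph is constructed in \S\ref{construct-subsec}. Sufficiency of the conditions is proved in \S\ref{suff-subsec}, and necessity in \S\ref{nec-subsec}. We finish in \S\ref{summary-sec} with examples separating the conditions.

\section{Preliminaries}\label{prelim-sec}

We write $V(B)$ for the monoid of equivalence classes of projections in $B\otimes\K$, and $U_0$ for the identity component of a unitary group $U$.

\subsection{Graph $C^*$-algebras}
Graphs are countable, and our conventions are those of \cite{KST}. Thus $s_e^*s_e=p_{r(e)}$, and $vE^k$ is the set of paths of length $k$ from $v$. We say that $v$ \emph{reaches} $w$ if there is a path, possibly of length zero, from $v$ to $w$. A \emph{component} is a strongly connected component containing a cycle, and its \emph{exits} are the edges leaving it.

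Every graph algebra is stably isomorphic to that of a row-finite graph with no sinks \cite{DT}. For row-finite $E$ we use the following facts.

\begin{itemize}
\item[(F1)] $V(C^*(E))$ is the commutative monoid $M_E$ generated by $E^0$ subject to $v=\sum_{e\in vE^1}r(e)$ for nonsinks $v$. It is a separative refinement monoid \cite{AMP}. If $E^1$ is finite, each element is a sum of sinks and vertices on cycles.

\item[(F2)] The p-ideals correspond to the saturated hereditary sets. The ideal generated by a hereditary set $H$ is Morita equivalent to $C^*(E|_H)$, and for saturated $H$ the quotient is $C^*(E|_{E^0\setminus H})$ \cite[Theorem~4.1]{BPRS}. A vertex on a cycle is in the saturation of $H$ only if it is in $H$. If $E$ has no sinks, the saturation consists of the $v$ with $r(vE^k)\subseteq H$ for large $k$.

\item[(F3)] Consequently a component $C$ generates a local ideal $I$, the ranges of its exits generate $I^\circ$, and $I/I^\circ$ is Morita equivalent to $C^*(C)$. If $C$ is an isolated cycle $\mu$, then $s_\mu$ is circular. Otherwise $C^*(C)$ is a Kirchberg algebra \cite{BPRS}, and $2v\le v$ in $M_E$ for $v\in C$.

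\item[(F4)] The inclusion of $c_0(E^0)$ in the Toeplitz algebra of $E$ is a $KK$-equivalence. The kernel of the map from the Toeplitz algebra onto $C^*(E)$ is a direct sum of elementary algebras, with minimal projections $p_v-\sum_{e\in vE^1}s_es_e^*$ indexed by the nonsinks \cite{Pim}. Hence $K_1(C^*(E);\Z_m)$ and $K_0(C^*(E);\Z_m)$ are the kernel and cokernel of
\[
\bigoplus_{\text{nonsinks}}\Z_m\to\bigoplus_{E^0}\Z_m,\qquad v\mapsto v-\sum_{e\in vE^1}r(e),
\]
compatibly with p-ideals and quotients.

\item[(F5)] A $*$-homomorphism on $C^*(E)$ is injective if it is nonzero on each $p_v$ and the image of $s_\mu$ has spectrum containing $\T$ for each cycle $\mu$ without exits \cite{Szy}.

\item[(F6)] If $E$ is finite, a $*$-homomorphism from $C^*(E)$ to a direct limit is a pointwise limit of $*$-homomorphisms factoring through the terms. This follows by approximating first the vertex projections and then the rows $(s_e)_{e\in vE^1}$; see \cite{Bla}.
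\end{itemize}

The edges emitted by a finite set $S\subseteq E^0$, together with $S$, form a finite graph whose $C^*$-algebra embeds in $C^*(E)$. We can enlarge $S$ so that, whenever it meets a component, the intersection is strongly connected, contains a cycle, and is a single cycle only if the component is. Passing to matrix algebras only adds sources to a graph. So $C^*(E)$ satisfies (G1), with graphs whose isolated cycles are isolated cycles of $E$.

\subsection{Approximate unitary equivalence}

\begin{theorem}[{\cite[Theorem~B and Proposition~4.5]{Gabe}}]\label{gabe}
Homotopic unital $*$-homomorphisms from a unital Kirchberg algebra to any unital $C^*$-algebra are approximately unitarily equivalent.
\end{theorem}

Indeed, such maps are nuclear, full, and strongly $\OO_\infty$-stable, and they have the same $KK$-class.

\begin{theorem}[{\cite[Theorems~2 and~6]{Kas}}]\label{kasparov}
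Let $R$ be a unital $C^*$-algebra, $S_0$ the unilateral shift on $\ell^2\otimes R$, and $\Theta$ a unitary on a countably generated Hilbert $R$-module. Then $S_0$ and $S_0\oplus\Theta$ are approximately unitarily equivalent.
\end{theorem}

This is Kasparov's version of Voiculescu's theorem for the Toeplitz algebra. By the stabilization theorem it applies to $1$ on $\ell^2\otimes R$ and to $1\oplus\Theta$, which gives the form stated.

\begin{theorem}[{\cite[Proposition~2.3.5]{Ror2}}]\label{elliott}
Let $B_0\subseteq B$ be separable $C^*$-algebras. Suppose there are unitaries $U_n\in M(B)$ with $\|[U_n,a]\|\to0$ for $a\in B_0$ and $\operatorname{dist}(U_nbU_n^*,B_0)\to0$ for $b\in B$. Then the inclusion is approximately unitarily equivalent to an isomorphism.
\end{theorem}

\section{Some technical lemmas}\label{lemmas-sec}

\begin{lemma}\label{basic}
Let $B$ be a stable $C^*$-algebra satisfying \textup{(G1)}, and let $J\subseteq I$ be p-ideals.
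\begin{enumerate}
\item $V(B)$ has refinement, and finite intersections of p-ideals are p-ideals. Two projections that generate $I$ and have the same class in $K_0(I)$ are equivalent.
\item The projections in $I$ generate $K_0(I/J)$, and $K_1(I/J;\Z_m)\to K_1(B/J;\Z_m)$ is injective.
\item For every projection $p$, the map $U(pBp)/U_0(pBp)\to K_1(\gen p)$ is bijective.
\item If \textup{(G2)} holds, each element of $K_1(I/J;\Z_m)$ comes from $(J+I_1+\dots+I_k)/J$ for some special ideals $I_j\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each p-ideal of $B$ is the limit of the ideals of $C^*(F_n)$ generated by the vertices that map into it, and similarly for subquotients. So (1) follows from (F1) and (F2), its last assertion being separativity, and (2) follows from (F4).

For (4), represent the element by a kernel vector as in (F4). Every vertex in its support receives an edge from the support, so it is reached from a cycle in the support. By (F3), (G1), and (G2), each such cycle generates a finite sum of special ideals of $B$.

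It suffices to prove (3) for $B=C^*(F)\otimes\K$ with $F$ finite. We induct on the number of p-ideals in $I=\gen p$. Let $J$ be a maximal proper one. Then $Q=p(I/J)p$ is $M_n(\C)$, $M_n(C(\T))$, or a Kirchberg algebra, so $U(Q)/U_0(Q)=K_1(Q)$ \cite{Cun}. The algebra $pJp$ has an increasing approximate unit of projections $q_n$: by (F1) we may assume $p$ is a vertex projection, and then we add up the $s_\mu s_\mu^*$ over paths entering $J$ for the first time. For large $n$ the projection $q_n$ generates $J$.

A unitary with trivial class has image in $U_0(Q)$, so it is homotopic to $u+p-q_n$ with $u\in U(q_nBq_n)$. By (2) we have $[u]=0$ in $K_1(J)$, so $u\in U_0(q_nBq_n)$ by induction. This proves injectivity.

Given $\kappa\in K_1(I)$, represent its image by a unitary in $Q$, which has index zero. Polar decomposition lifts it to a partial isometry $t\in pBp$ with $t^*t=p-q_k$ for some $k$. For $n\ge k$ the projections $q_n'=p-t(p-q_n)t^*$ form an approximate unit of $pJp$, and $[q_n']=[q_n]$ in $K_0(J)$. By (1), $q_n'\sim q_n$ for large $n$, so $t(p-q_n)$ extends to a unitary. Its class differs from $\kappa$ by an element of $K_1(J)$, which is realized in $q_nBq_n$ by induction.
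\end{proof}

We use two consequences without further comment. A local ideal contained in a finite sum of p-ideals is contained in one of them, by distributivity. If $I$ is of infinite type, every element of $K_0(I)$ is the class of a projection generating $I$ \cite{Cun}.

\begin{lemma}\label{coboundary}
Let $C$ be a finite strongly connected graph with at least one edge, and suppose that $C$ is either a single loop or not a single cycle. Let $D$ be a unital $C^*$-algebra containing projections $p_v$ $(v\in C^0)$ with sum $1$, and partial isometries $s_e$ $(e\in C^1)$ with orthogonal ranges such that $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\le p_{s(e)}$. Put
\[
g=1-\sum_es_es_e^*,\qquad G=U_0\Big(\bigoplus_vp_vDp_v\Big),\qquad\Lambda(w)=g+\sum_es_ews_e^*.
\]
Let $(u_t)$ be a path in $G$ from $1$ to $u$. If $C$ is a loop, assume that $u_t-1\in\gen g$ for all $t$. Then $u$ is in the closure $\Omega$ of $\{w\Lambda(w)^*:w\in G\}$.
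\end{lemma}

\begin{proof}
The map $\Lambda$ is an endomorphism of $G$, and $(uw)\Lambda(uw)^*=u\,w\Lambda(w)^*\Lambda(u)^*$. Hence $\operatorname{dist}(u,\Omega)\le\operatorname{dist}(\Lambda^k(u),\Omega)$ for all $k$. Let $D_\infty=\ell^\infty(D)/c_0(D)$ and $U_t=(\Lambda^k(u_t))_k\in D_\infty$. Since products of exponentials lift, it suffices to approximate $U_1$ by $W\Lambda(W)^*$ with $W\in U_0(\bigoplus p_vD_\infty p_v)$. For this it is enough that
\begin{equation}\label{goal}
Ws_eW^*\approx U_1s_e\quad(e\in C^1)\qquad\text{and}\qquad Wg\approx g.
\end{equation}

\noindent\textsc{Case 1:} $C$ is not a single cycle. Let $R\subseteq D_\infty$ be the two-sided annihilator of all the elements $s_\mu gs_\nu^*$. Since $\Lambda^k(u_t)-1$ annihilates $s_\mu gs_\nu^*$ for $k>|\mu|,|\nu|$, we have $U_t-1\in R$. The $p_v$ and $s_e$ act as multipliers of $R$, and $g$ acts as zero. This gives a unital $*$-homomorphism $C^*(C)\to M(R)$, and hence a unital split extension $R'$ of $C^*(C)$ by $R$. Let $\pi$ be its quotient map and $\sigma$ its splitting.

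The formulas $\sigma_t(p_v)=\sigma(p_v)$ and $\sigma_t(s_e)=U_t\sigma(s_e)$ define a unital $*$-homomorphism $C^*(C)\to C([0,1],R')$ that is homotopic to the constant one $\sigma$. Theorem~\ref{gabe} gives a path of unitaries $W_t$ with $W_t\sigma W_t^*\approx\sigma_t$ on the generators. Since $W_0$ almost commutes with $\sigma$, we may replace $W_t$ by $W_tW_0^*$. Since $\pi(W_t)$ almost commutes with the generators, we may then replace $W_t$ by $W_t\sigma(\pi(W_t))^*$. Now $W_0=1$ and $W_t\in1+R$. Passing to the unitary part of $\sum p_vW_tp_v$, we may assume that $W_t$ commutes with each $p_v$. Then $W=W_1$ satisfies \eqref{goal}.

\noindent\textsc{Case 2:} $C$ is a loop, with isometry $S$. Put $R=gD_\infty g$. In the Hilbert $R$-module $D_\infty g$, the submodules $S^nR$ span a copy $X_0$ of $\ell^2\otimes R$, on which $S$ acts as the shift $S_0$. On $X_0^\perp$ it acts as a unitary $T$. For $x\in Dg$, the sequence $(S^kx)_k$ lies in $X_0^\perp$. Since $u_t-1\in\gen g$, there is therefore a countably generated submodule $X\subseteq X_0^\perp$, invariant under $T^{\pm1}$, such that $U_t-1\in\K(X)$ for all $t$. Here we identify $\K(X\oplus X_0)$ with the closed span in $D_\infty$ of the products $xy^*$ with $x,y\in X\oplus X_0$.

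Fix $\varepsilon>0$. Choose $0=t_0<\dots<t_n=1$ with $\|U_{t_i}-U_{t_{i-1}}\|<\varepsilon$, and put $T_i=U_{t_i}T$ and $\Theta=T_1\oplus\dots\oplus T_n$. Write the cyclic permutation matrix in $M_{n+1}(\C)$ as $e^{iH}$ with $H=H^*$. Let $w=\exp(iH\otimes h)$, where $h$ is far out in an approximate unit of $\K(X)$ that is quasicentral for $T$. Then $w$ almost commutes with $1\otimes T$, and it acts almost as the permutation on the compact operator $\bigoplus_i(T_i-T)$. So it conjugates $T_0\oplus\Theta$ to within $\varepsilon$ of $T_n\oplus T_0\oplus\dots\oplus T_{n-1}$, hence to within $2\varepsilon$ of $T_n\oplus\Theta$.

By Theorem~\ref{kasparov} there is a unitary $Z\colon X_0\to X^n\oplus X_0$ with $\|ZS_0Z^*-\Theta\oplus S_0\|<\varepsilon$. In particular $\|ZgZ^*-0\oplus g\|<2\varepsilon$. The unitary $W=(1_X\oplus Z)^*(w\oplus1_{X_0})(1_X\oplus Z)$ is the exponential of a skew-adjoint element of $\K(X\oplus X_0)$, and it satisfies \eqref{goal} to within $4\varepsilon$.
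\end{proof}

\begin{proposition}\label{unique}
Let $F$ be a finite graph, and let $\{p_v,s_e\}$ be a Cuntz-Krieger $F$-family in a $C^*$-algebra $B$ such that $s_\mu$ is circular for each isolated cycle $\mu$. For each nonsink $v$ let $u_v\in U_0(p_vBp_v)$, and suppose that $u_v-p_v\in\gen{p_v}^\circ$ whenever $v$ is on an isolated cycle. Then the families $\{p_v,s_e\}$ and $\{p_v,u_{s(e)}s_e\}$ are approximately unitarily equivalent by unitaries in the unitization of $B$.
\end{proposition}

\begin{proof}
Let $v$ be on an isolated cycle. A path from $p_v$ to $u_v$ projects to a loop in $U(C(\T))$. After multiplication by a scalar loop, this has the form $\exp(ih_t)$ with $h_0=h_1=0$. Lifting $(h_t)$ and dividing, we obtain a path from $p_v$ to $u_v$ inside $p_v+\gen{p_v}^\circ$.

We seek $w_v\in U_0(p_vBp_v)$ with $w_v\approx u_v\sum_{e\in vF^1}s_ew_{r(e)}s_e^*$ for all nonsinks $v$. Then $1+\sum_v(w_v-p_v)$ is the required unitary. We choose the $w_v$ from the bottom of the graph upward. At a sink take $w_v=p_v$. At a nonsink on no cycle, define $w_v$ by equality.

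Let $C$ be a component below which the $w_v$ have been chosen. For $v\in C$, multiply $u_v$ on the right by $p_v+\sum s_e(w_{r(e)}-p_{r(e)})s_e^*$, where the sum is over the exits at $v$. The new $u_v$ is still joined to $p_v$ by a path of the kind above. The condition on $C$ becomes $w\approx u\Lambda(w)$, which Lemma~\ref{coboundary} solves if $C$ is not a single cycle.

If $C$ is a cycle $e_1\dots e_n$ with $v_i=s(e_i)$, put $\Lambda_i(x)=s_{e_i}xs_{e_i}^*+p_{v_i}-s_{e_i}s_{e_i}^*$. Given $w_{v_1}$, solve the equations at $v_n,\dots,v_2$ exactly. What remains is
\[
w_{v_1}\approx u_{v_1}\Lambda_1(u_{v_2})\cdots(\Lambda_1\circ\dots\circ\Lambda_{n-1})(u_{v_n})\cdot(\Lambda_1\circ\dots\circ\Lambda_n)(w_{v_1}).
\]
This is the loop case of Lemma~\ref{coboundary} for the isometry $s_{e_1\dots e_n}$.
\end{proof}

\section{Realizations of $C^*$-algebras}

\subsection{A construction of a graph}\label{construct-subsec}
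Throughout this subsection $B$ is nonzero and stable and satisfies (G1)--(G4), and all ideals are p-ideals.

Fix mutually orthogonal nonzero projections $p_v\in B$, indexed by a countable set $\V$, among which every nonzero class of $V(B)$ occurs infinitely often. For $a$ in the free commutative monoid $\N\V$, write $p_a$ for the corresponding direct sum and $\gen a$ for $\gen{p_a}$. Put $\V_I=\{v:p_v\in I\}$.

Let $L(I)$ be the $K_0$-group of the mapping cone of $c_0(\V_I)\to I$, and let $L=L(B)$. There is an exact sequence
\[
0\to K_1(I)\to L(I)\xrightarrow{\ \partial\ }\Z\V_I\to K_0(I)\to0.
\]
A partial isometry $t$ over $I$ from $p_b$ to $p_a$ has a class $[t]\in L(I)$ with $\partial[t]=a-b$. Multiplying $t$ by a unitary adds the $K_1$-class of that unitary. In particular, a Cuntz-Krieger relation at $v$ has a class
\[
\rho_v:=[(s_e)_{e\in vE^1}]\in L(\gen v),\qquad\partial\rho_v=v-\sum_{e\in vE^1}r(e).
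\]
Our aim is to make the $\rho_v$ with $v\in\V_I$ a basis of $L(I)$ for all $I$ at once.

\begin{lemma}\label{L}
Let $m\ge0$.
\begin{enumerate}
\item If $J\subseteq I$, then $L(J)\subseteq L(I)$, and $K_1(I/J;\Z_m)$ is naturally the kernel of
\[
\partial\colon L(I)/(L(J)+mL(I))\to\Z_m(\V_I\setminus\V_J).
\]
For $m=0$ the cokernel is $K_0(I/J)$.
\item $L(I)\cap(L(J)+mL)=L(I\cap J)+mL(I)$ for all $I$ and $J$.
\item If $\alpha\in L(I_1+\dots+I_k)$ and $\partial\alpha\in\sum_j\Z\V_{I_j}$, then $\alpha\in\sum_jL(I_j)$.
\item If $w\in\V$ and $y\in\N\V$ both generate $I$, then every $\alpha\in L(I)$ with $\partial\alpha=w-y$ is the class of a partial isometry from $p_y$ to $p_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(2), the cone of $c_0(\V_I\setminus\V_J)\to I/J$ has zero $K_1$-group for all $J\subseteq I$. Hence $L(J)\subseteq L(I)$, the $K_0$-group of this cone is $L(I)/L(J)$, and its $K_0$-group with coefficients is $(L(I)/L(J))\otimes\Z_m$. This gives (1).

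For (2), the map $L(I)/(L(I\cap J)+mL(I))\to L/(L(J)+mL)$ is injective on the kernel of $\partial$ by Lemma~\ref{basic}(2). The corresponding map between the targets of $\partial$ is also injective, and (2) follows.

In (3), $\alpha$ comes from the cone of $c_0(\bigcup_j\V_{I_j})\to\sum_jI_j$, which is the sum of the cones for the $I_j$. Any such sum of cones has zero $K_1$-group, by refinement. This applies also to the ideals $I_1\cap I_j$ with $j>1$, so (3) follows by induction from the Mayer-Vietoris sequence. Part (4) follows from Lemma~\ref{basic}(1) and~(3).
\end{proof}

\begin{definition}\label{stage}
A \emph{stage} consists of a graph $E$ with $E^0=\V$ and $E^1$ finite, a Cuntz-Krieger $E$-family $\{p_v,s_e\}$ in $B$, and a finite set of special ideals called \emph{closed}. An ideal of infinite type that is not closed is called \emph{open}. We require the following.
\begin{itemize}
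\item[(S1)] Let $I$ be special and $m\ge0$. If a combination $\sum k_v\rho_v$ over nonsinks with $\gen v=I$ lies in $L(I^\circ)+mL$, then $m$ divides each $k_v$.
\item[(S2)] If $v$ is on a cycle, then either $\gen v$ is closed, or $\gen v$ is open and $v$ reaches a sink generating the same ideal.
\item[(S3)] If $I$ is closed, the vertices on cycles that generate $I$ form one component $C_I$. The ranges of its exits generate $I^\circ$, and its vertices generate $K_0(I/I^\circ)$. Every $\alpha\in L(I)$ with $\partial\alpha\in\Z C_I+\Z\V_{I^\circ}$ lies in $L(I^\circ)+\sum_{v\in C_I}\Z\rho_v$. If $I$ is of infinite type, $C_I$ is not a single cycle. If $I$ is circular, $C_I$ is a loop at a vertex $c_I$, whose partial isometry is circular and maps to the coordinate function of $C(\T)$.
\end{itemize}
An \emph{$I$-extension} is a stage obtained by adding edges at sinks in $\V_I$ and declaring some ideals contained in $I$ to be closed. The old partial isometries are kept.
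\end{definition}

The graph with no edges is a stage. A vertex is \emph{fresh} if it meets no edge and has not yet been used in the argument. Every nonzero projection has a fresh copy, and a copy of $0$ means $0\in\N\V$. Let $N(I)$ be the span of the $\rho_v$ with $v\in\V_I$ a nonsink, and let $N=N(B)$. Modulo $N(I)$, any element of $L(I)$ has boundary supported on sinks and vertices on cycles.

Suppose $w$ is a sink and $I=\gen w$ is not open. By (S2) and (S3), no cycle in $\V_I$ reaches $w$. Counting paths to $w$ therefore defines a homomorphism $\Z\V_I\to\Z$. We denote its composition with $\partial$ by $f_w\colon L(I)\to\Z$. It vanishes on $N(I)$, and on $L(J)$ for $J\subsetneq I$.

\begin{lemma}\label{pure}
In any stage the following hold.
\begin{enumerate}
\item If $\sum k_v\rho_v\in L(J)+mL$, then $m$ divides $k_v$ for all $v\notin\V_J$. Consequently $L(J)\cap(N+mL)=N(J)+mL(J)$.
\item If $I$ is closed, each projection generating $I$ is equivalent to $p_c\oplus q$ with $0\ne c\in\N C_I$ and $q\in I^\circ$.
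\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $Z=\{v\notin\V_J:m\nmid k_v\}$ is nonempty. Applying $\partial$ shows that each vertex of $Z$ receives an edge from $Z$. So an ideal $I$ that is maximal among the $\gen v$, $v\in Z$, is generated by a vertex on a cycle, and is special. Let $J'$ be the sum of $J$ and the other ideals $\gen v\ne I$ with $v\in Z$. Then $I\cap J'\subseteq I^\circ$. By Lemma~\ref{L}(2), $\sum_{\gen v=I}k_v\rho_v\in L(I^\circ)+mL$, contrary to (S1). The second assertion follows using Lemma~\ref{L}(2).

(2) The class of the projection in $K_0(I/I^\circ)$ is $[p_c]$ for some $0\ne c\in\N C_I$. This is clear for circular $I$, and otherwise it holds because $C^*(C_I)$ is purely infinite and simple. So its class in $K_0(I)$ is $[p_c]+x$, where $x$ comes from $K_0(I^\circ)$. Write $-\sum_{v\in C_I}\partial\rho_v=c'+g$, where $c'\in\N C_I$ and $g$ is the sum of the ranges of the exits. Since $g$ generates $I^\circ$, for large $k$ the element $x+k[p_g]$ is the class of a projection $q\in I^\circ$. By Lemma~\ref{basic}(1), the given projection is equivalent to $p_{c+kc'}\oplus q$.
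\end{proof}

We use four moves to extend a stage. To \emph{expand} a sink $w$ as $y\in\N\V$ means to add an edge from $w$ to each term of $y$, using the entries of a partial isometry from $p_y$ to $p_w$.

\smallskip\noindent\textsc{Move 1.} \emph{If $\gen w$ is not open, expand $w$ as any $y$ with $p_y\sim p_w$ none of whose vertices reaches $w$.} No cycle is created. Condition (S1) persists because the old functional $f_w$ takes the value $1$ on $\rho_w$.

\smallskip\noindent\textsc{Move 2.} \emph{If $\gen w$ is open, expand $w$ as any $y$ with $p_y\sim p_w$ that contains exactly once a fresh vertex $w'$ with $\gen{w'}=\gen w$.} The new cycles lie among vertices generating $\gen w$, and everything that reaches $w$ reaches the sink $w'$. Condition (S1) persists, as we see from the coefficient of $w'$. Note that for any $a\in\N\V_{\gen w}$ we can take $y=a+w'$ with a suitable $w'$.

\smallskip\noindent\textsc{Move 3.} \emph{Close a circular ideal $I$ that is not yet closed.} Take a fresh $c$ and a circular $s$ for $I$ with $s^*s=p_c$. Multiplying $s$ by an exponential, we may assume that it maps to a coordinate function. Expand $c$ as $c+y$ using a row $(s,t)$, where $t$ is any partial isometry from some $p_y$ to $p_c-ss^*$. Modulo $L(I^\circ)$, the class $\rho_c$ generates $\ker\partial=K_1(I/I^\circ)$, which is a pure subgroup. The other nonsinks generating $I$ are on no cycle, so their boundaries are independent over each $\Z_m$ modulo $\V_{I^\circ}$. Hence (S1) and (S3) hold.

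\smallskip\noindent\textsc{Move 4.} Let $I$ be open, and let $Y\subseteq\V_I$ be a finite set containing a fresh $z$ with $\gen z=I$. Use Move~2 to expand $z$ as $z+n$, where $n=z'+\sum_{v\in Y}v$. Thus $\partial\rho_z=-n$. Suppose $w\in Y\cup\{z'\}$ is a sink generating $I$, and $\alpha\in L(I)$ has $\partial\alpha\in\Z Y$. For large $k$, the element $y=w-\partial\alpha+kn$ is strictly positive on $Y\cup\{z'\}$. By Lemma~\ref{L}(4) we can \emph{expand $w$ as $y$ with $\rho_w=\alpha+k\rho_z$}. We use this move only in the next lemma, where we check that it gives a stage.

\smallskip
For open $I$, the group $L(I)/L(I^\circ)$ is free by (G3) and Lemma~\ref{L}(1). By (S1) the image of $N(I)$ in it is a finitely generated pure subgroup. So
\[
G_I:=L(I)/(L(I^\circ)+N(I))
\]
is free.

\begin{lemma}\label{open}
Let $I$ be open.
\begin{enumerate}
\item If the image of $\alpha\in L(I)$ belongs to a basis of $G_I$, then $\alpha\in N(I)$ in some $I$-extension.
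\item If $I$ is of Cuntz-Krieger type, then $I$ is closed in some $I$-extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Move~4 with $w$ fresh. The old $\rho_v$ together with $\alpha$ have the independence property in (S1), and $z'$ occurs in none of their boundaries. So (S1) holds. The vertices on new cycles generate $I$ and reach the sink $z'$.

(2) Choose a finite set $C$ of vertices generating $I$ that contains all such vertices meeting an edge, contains a fresh $z$, and generates $K_0(I/I^\circ)$. Let $\Gamma$ be the preimage of $\Z C$ in $L(I)/L(I^\circ)$. The exact sequence
\[
0\to K_1(I/I^\circ)\to\Gamma\to\Z C\to K_0(I/I^\circ)\to0
\]
shows that $\Gamma$ is free of rank $|C|$. By (S1), the $\rho_v$ for nonsinks $v\in C$ extend to a basis by elements $\alpha_w\in L(I)$ indexed by the sinks $w\in C$.

Let $Y$ consist of $C$, the supports of the $\partial\alpha_w$, and a vertex generating $I^\circ$ if $I^\circ\ne0$. Expand $z$ as in Move~4, and put $\alpha_{z'}:=\alpha_z$. Then expand every sink $w$ of $C_I:=C\cup\{z'\}$ with $\rho_w=\alpha_w+k\rho_z$.

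Each vertex of $C$ reached a sink in $C$, by locality and (S2). Hence $C_I$ is now a component, and it has two loops at $z$. The $\rho_v$ for $v\in C_I$ form a basis of the preimage of $\Z C_I$, which is pure in $L(I)/L(I^\circ)$. So (S1)--(S3) hold.
\end{proof}

The next two lemmas show that comparisons of projections can be transferred to the graph.

\begin{lemma}\label{generate}
If $a,b\in\N\V$ and $p_b\in\gen a$, then in some $\gen a$-extension we have $b\le ka$ in $M_E$ for some $k$.
\end{lemma}

\begin{proof}
Call a vertex \emph{reachable} if a vertex of $a$ reaches it. Write $b$ as a sum of sinks and vertices on cycles. We treat its terms $v$ in turn, expanding only $v$ and reachable sinks, and we may assume that $v$ is not reachable. By (S2), $\gen a$ is generated by the reachable sinks and the reachable components $C_J$. Likewise, for each such $J$, the ideal $J^\circ$ is generated by the sinks and the components $C_{J'}$ strictly below $C_J$.

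\noindent\textsc{Case 1:} $I=\gen v$ is open, or $I$ is closed and $v\in C_I$. Since $I$ is local, it lies in the ideal of one of these generators. If that generator is $C_J$, then $J\neq I$, so $I\subseteq J^\circ$ and we continue downward. We arrive at a reachable sink $w$ with $I\subseteq\gen w$. If $\gen w$ is open, use Move~2 to expand $w$ as $v+w'$. Otherwise $v$ does not reach $w$, since that would force $\gen w=I$ and $v\in C_I$, contrary to (S3). By refinement and locality, $p_w$ dominates a projection generating $I$. That projection dominates $p_v$: this is automatic for $I$ of infinite type, and follows from Lemma~\ref{pure}(2) for circular $I$. Use Move~1 to expand $w$ as $v$ plus a fresh copy of the complement.

\noindent\textsc{Case 2:} $v$ is a sink and $\gen v$ is not open. Using refinement and Lemma~\ref{pure}(2), and working down through the reachable $C_J$, write $p_v\sim p_c\oplus q_1\oplus\dots\oplus q_n$. Here $c$ is a sum of reachable vertices, and each $q_j$ is subequivalent to a reachable sink. Finitely many decompositions in $V(B)$ have a common refinement. So we can expand each of these sinks as a sum of distinct fresh vertices in such a way that every $q_j$ is equivalent to a sum of them. These expansions are instances of Move~1 or, by locality, of Move~2. Now $p_v$ is equivalent to a sum of reachable vertices, and none of these reaches $v$. Apply Move~1 to $v$.
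\end{proof}

\begin{lemma}\label{order}
\begin{enumerate}
\item If $p_b\precsim p_a$, then $b\le a$ in $M_E$ in some $\gen a$-extension.
\item Suppose the class of $x\in\Z\V_I$ in $K_0(I)$ is that of a projection $p$ generating $I$. Then in some $I$-extension there is $y\in\N\V$ with $p_y\sim p$ and $x-y\in\partial N(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the finite graph of vertices reached from $a$ and $b$. The monoid $M_W$ is finitely presented. So $M_W\to V(\gen a)$ factors through a map $\chi\colon M_W\to M_F$ with $\chi(b)\le\chi(a)$, where $F$ is the part of some $F_n$ in (G1) that maps into $\gen a$.

Let $\Sigma$ be a finite set of special ideals inside $\gen a$ containing the following: the ideals generated by cycles of $W$ and by isolated cycles of $F$; the open ideals generated by sinks of $W$; and the summands given by (G2) for the other components of $F$. Close the circular members of $\Sigma$ by Move~3. For each $I\in\Sigma$ we choose a vertex $z_I$ on a cycle with $\gen{z_I}=I$, and $g_I\in\N\V$ with
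\begin{equation}\label{absorb}
z_I+g_I\le z_I\quad\text{in }M_E.
\end{equation}
For circular $I$, take $z_I=c_I$ and let $g_I$ be the sum of the ranges of the exits. For $I$ of infinite type, take $g_I=z_I$, where $z_I\in C_I$ if $I$ is closed, and otherwise $z_I$ is a fresh vertex expanded as $2z_I+z'$ by Move~2. Put $K=\sum_I\gen{g_I}$, and let $\overline M$ be the quotient of $M_E$ in which the vertices of $\V_K$ are set to zero.

Take a fresh copy $\theta(u)$ of each vertex $u$ of $F$ that is a sink or lies on a cycle. For each sink $w$ of $W$ whose ideal is not open, write $\chi(w)$ as a sum of such vertices, and expand $w$ as the sum of their copies. Then expand each copy that generates a circular $I\in\Sigma$ as a multiple of $c_I$ plus a fresh copy of a projection in $I^\circ$, using Lemma~\ref{pure}(2). All these are instances of Move~1.

Now $\theta$ extends to a homomorphism $M_F\to\overline M$. Indeed, the relations at vertices on no cycle define $\theta$ there. On an isolated cycle generating $I$, both sides of each relation become $c_I$. On the other components both sides become zero.

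Moreover $\theta\chi(v)=v$ in $\overline M$ for every sink and every vertex on a cycle of $W$. For the expanded sinks this holds by construction. If $v=c_I$, exactly one term of $\chi(v)$ lies outside $I^\circ$, and it has rank one over $\T$, so $\theta\chi(v)=c_I$. In the remaining cases both sides are zero. Therefore $b\le a$ in $\overline M$, which means that $b\le a+h$ in $M_E$ for some $h\in\N\V_K$.

By Lemma~\ref{generate} we can arrange that $h\le k\sum_Ig_I$ and $z_I\le ka$ for all $I\in\Sigma$. Since $z_I$ is on a cycle, (F2) gives $z_I\le a$. Then \eqref{absorb} gives $a+g_I\le a$, and so $b\le a+h\le a$.

(2) Write $x=a-b$ with $a,b\in\N\V_I$ and $\gen a=I$, and let $v$ be a copy of $p$. Then $p_a\sim p_{b+v}$ by Lemma~\ref{basic}(1). By (1) we can arrange that $a=b+v+y'$ in $M_E$. Take $y=v+y'$ and use Lemma~\ref{basic}(1) again.
\end{proof}

The following lemma is the only place where (G4) is used.

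\begin{lemma}\label{minimal}
Let $\alpha\in L(I)$ and $m\ge0$. The set $\mathcal I$ of ideals $I'\subseteq I$ with $\alpha\in L(I')+N+mL$ has a minimal element.
\end{lemma}

\begin{proof}
Let $W$ be the finite set of vertices that meet an edge or occur in $\partial\alpha$. Choose $I_0\in\mathcal I$ with $|W\cap\V_{I_0}|$ least, and let $J$ be generated by $W\cap\V_{I_0}$. There is a combination $\nu$ of the $\rho_v$ with $v\notin\V_{I_0}$ such that $\alpha-\nu\in L(I_0)+mL$. Modulo $m$, the boundary of $\alpha-\nu$ is supported in $W\cap\V_{I_0}$. So $\alpha-\nu$ defines an element of $K_1(B/J;\Z_m)$. By (G4) and Lemma~\ref{L}(1), there is a smallest $I'\supseteq J$ with $\alpha-\nu\in L(I')+mL$. Then $I'\subseteq I_0$ and $I'\in\mathcal I$.

Suppose $I''\in\mathcal I$ and $I''\subseteq I'$. Then $W\cap\V_{I''}=W\cap\V_{I_0}$. Hence $J\subseteq I''$, and $\alpha-\nu'\in L(I'')+mL$ for some combination $\nu'$ of the same $\rho_v$. Lemma~\ref{pure}(1), applied to $I_0$, gives $\nu-\nu'\in mL$. So $I''=I'$.
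\end{proof}

\begin{lemma}\label{kill}
For every stage and every $\alpha\in L(I)$, there is an $I$-extension in which $\alpha\in N(I)$.
\end{lemma}

\begin{proof}
We run a Euclidean algorithm. For $d\ge1$, say that $\alpha\in L(I)$ has \emph{height $d$ on $I$} if one of the following holds.
\begin{itemize}
\item[(a)] $I=\gen w$ for a sink $w$, $I$ is not open, and $|f_w(\alpha)|=d$.
\item[(b)] $I$ is open, and the image of $\alpha$ in $G_I$ is $d$ times a member of a basis.
\item[(c)] $I$ is circular and not closed, and modulo $L(I^\circ)+N(I)$ the element $\alpha$ is $d$ times a generator of $K_1(I/I^\circ)$.
\end{itemize}
Consider the following statements, each made for all choices of $\V$, all stages, and all $I$.
\begin{itemize}
\item[$P(d)$:] If $\alpha$ has height $d$ on $I$, then $\alpha\in N(I)$ in some $I$-extension.
\item[$T(m)$:] If $\alpha\in L(I)$, then $\alpha\in N(I)+mL(I)$ in some $I$-extension.
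\end{itemize}
The statement $T(1)$ is trivial, and the lemma is $T(0)$. So the next two claims complete the proof by induction.

\smallskip\noindent\textbf{Claim 1:} $T(d)$ implies $P(d)$.

In cases (b) and (c), write $\alpha\equiv d\alpha_1+\beta$ modulo $N(I)$, where $\alpha_1$ has height $1$ of the same kind and $\beta\in L(I^\circ)$. By $T(d)$, after an $I^\circ$-extension we have $\beta\equiv d\beta_1$ with $\beta_1\in L(I^\circ)$. The element $\alpha_1+\beta_1$ still has height $1$, so we may assume $d=1$. Case (b) is then Lemma~\ref{open}(1).

In case (c), take $c$ and $s$ as in Move~3. Changing $\alpha$ by a sign and by $N(I)$, we may assume that it agrees modulo $L(I^\circ)$ with the class of any row $(s,t)$ as in that move. Then $-\partial\alpha\in\Z\V_{I^\circ}$ has the class of $p_c-ss^*$ in $K_0(I^\circ)$. By Lemma~\ref{order}(2), after an $I^\circ$-extension and a change of $\alpha$ by $N(I^\circ)$, we have $-\partial\alpha=y$ with $p_y\sim p_c-ss^*$. For $t$ implementing this equivalence, $\alpha-[(s,t)]\in K_1(I^\circ)$. By Lemma~\ref{basic}(3) we can choose $t$ to make this difference zero. Move~3 then gives $\rho_c=\alpha$.

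In case (a), let $Z$ be the finite set of vertices that reach $w$. Deleting $Z$ leaves a stage with vertex set $\V\setminus Z$, whose groups consist of the elements of the $L(J)$ with boundary off $Z$. Its closed ideals are those whose components remain, and these include all closed ideals inside $I$.

Restoring $Z$ to an $I$-extension of this smaller stage gives an $I$-extension of the original. Indeed, the vertices of $Z\cap\V_I$ generate $I$, lie on no cycle, and receive edges only from $Z$. So (S2) and (S3) are unaffected. In a combination as in (S1) for $I$, the coefficients of the boundary on $Z$ show that $m\mid k_v$ for $v\in Z$. For the other vertices, and for special ideals properly inside $I$, condition (S1) is that of the smaller stage. For ideals not inside $I$ it is unchanged.

Changing $\alpha$ by a sign and by $N(I)$, we may assume that $\partial\alpha-dw$ is supported off $Z$. Choose $\alpha_1\in L(I)$ with $\partial\alpha_1=w-w'$, where $w'$ is a fresh copy of $w$. Apply $T(d)$ to $\alpha-d\alpha_1$ in the smaller stage. This gives $\alpha\equiv d\alpha_2$ modulo $N(I)$, where $\partial\alpha_2=w-x$ and $x\in\Z(\V_I\setminus Z)$. By Lemma~\ref{order}(2), again in the smaller stage, we may assume that $x\in\N(\V\setminus Z)$ and $\gen x=I$. Restore $Z$. By Lemma~\ref{L}(4) and Move~1, we can expand $w$ as $x$ with $\rho_w=\alpha_2$.

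\smallskip\noindent\textbf{Claim 2:} If $m>0$ and $P(d)$ holds for all $d<m$, or if $m=0$ and $P(d)$ holds for all $d$, then $T(m)$ holds.

By Lemma~\ref{pure}(1) it suffices to arrange that $\alpha\in N+mL$. Let $I'$ be minimal as in Lemma~\ref{minimal}. We may assume that $\alpha\in L(I')$, and that $\partial\alpha$ is supported on sinks and vertices on cycles. Let $S$ be the set of vertices whose coefficient in $\partial\alpha$ is not divisible by $m$, and let $J$ be the ideal that $S$ generates. Then $\alpha$ defines an element of $K_1(I'/J;\Z_m)$. By Lemma~\ref{basic}(4) and minimality, $I'$ is the sum of $J$ and finitely many special ideals. Let $I_1,\dots,I_k$ be the distinct maximal members among these special ideals and the $\gen v$ with $v\in S$.

By refinement, each $v\in\V_{I'}$ is congruent modulo $\partial L(I')$ to an element of $\sum_j\Z\V_{I_j}$. So after a change by $mL(I')$ we have $\partial\alpha\in\sum_j\Z\V_{I_j}$. Lemma~\ref{L}(3) then gives $\alpha=\sum_j\alpha_j$ with $\alpha_j\in L(I_j)$. We show that, after a change by $mL(I_j)$, each $\alpha_j$ has a height on $I_j$, which is less than $m$ if $m>0$.

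This is so whenever $I_j=\gen w$ is not open, $w$ is a sink, and $m\nmid f_w(\alpha_j)$. For $f_w$ takes the value $1$ on an element with boundary $w-w'$, so we can reduce $f_w(\alpha_j)$ modulo $m$. This covers the case that $I_j$ is not special. In that case $I_j=\gen w$ for a sink $w\in S$, and the vertices generating $I_j$ have the same coefficients in $\partial\alpha_j$ as in $\partial\alpha$.

Now let $I_j$ be special. Then $I_j^\circ+\sum_{i\ne j}I_i\ne I'$, so minimality gives
\begin{equation}\label{nonzero}
\alpha_j\notin L(I_j^\circ)+N+mL.
\end{equation}
If $I_j$ is open, reduce the coordinates of $\alpha_j$ in a basis of $G_{I_j}$ modulo $m$. They are not all zero, so we obtain a height of kind (b).

It remains to consider the case that $I_j$ is not open and $m\mid f_w(\alpha_j)$ for all sinks $w$ generating $I_j$. Suppose $I_j$ were closed. Since $C_{I_j}$ generates $K_0(I_j/I_j^\circ)$, we could change $\alpha_j$ by $N(I_j)+mL(I_j)$ to bring its boundary into $\Z C_{I_j}+\Z\V_{I_j^\circ}$. Then (S3) would contradict \eqref{nonzero}. So $I_j$ is circular and not closed. After a change by $N(I_j)$, the element $\alpha_j$ defines a class in $K_1(I_j/I_j^\circ;\Z_m)=K_1(I_j/I_j^\circ)\otimes\Z_m$, which is nonzero by \eqref{nonzero}. This gives a height of kind (c).

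Finally apply the statements $P(d)$ to $\alpha_1,\dots,\alpha_k$ in turn. For $i\ne j$ we have $I_j\not\subseteq I_i$. So an $I_i$-extension does not close $I_j$, and it adds no edges at vertices generating $I_j$. It therefore preserves the height of $\alpha_j$.
\end{proof}

\begin{proposition}\label{model}
There are a row-finite graph $E$ with no sinks and an injective $*$-homomorphism $\Phi\colon C^*(E)\to B$ with the following properties.
\begin{enumerate}
\item $\Phi$ induces an isomorphism $M_E\cong V(B)$, and isomorphisms between the $K$-groups of corresponding p-ideals.
\item If $p\in C^*(E)\otimes\K$ is a projection whose image generates a circular ideal $I$, then the corner of $C^*(E)\otimes\K$ by $p$ maps onto the corner of $(I/I^\circ)\otimes\K$ by its image.
\item The isolated cycles of $E$ are loops whose images are circular.
\item Every ideal $I$ of Cuntz-Krieger type corresponds to the ideal generated by a finite component $C_I$ whose exits end in $\V_{I^\circ}$.
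\end{enumerate}
\end{proposition}

\begin{proof}
Since $B$ is separable, the following tasks form a countable list:
\begin{itemize}
\item make $\alpha\in N$, for each $\alpha\in L$ (Lemma~\ref{kill});
\item make $b\le a$ in the graph monoid, whenever $p_b\precsim p_a$ (Lemma~\ref{order});
\item close each ideal of Cuntz-Krieger type, and so each circular ideal (Move~3 and Lemma~\ref{open});
\item expand each vertex as a fresh copy of itself, if it is still a sink.
\end{itemize}
Each task can be carried out at any stage, and it remains accomplished in all extensions. Carry them out in turn and let $E$ be the union. Edges are added at each vertex exactly once, so $E$ is row-finite with no sinks. Let $\Phi$ be the resulting $*$-homomorphism.

By Lemma~\ref{pure}(1), $\{\rho_v:v\in\V_I\}$ is a basis of $L(I)$. By (F4) and excision, the cone of $c_0(\V_I)\to C^*(E|_{\V_I})$ has zero $K_1$-group, and its $K_0$-group is free on the classes of the rows $(s_e)_{e\in vE^1}$. The five lemma shows that $C^*(E|_{\V_I})\to I$ is an isomorphism in $K$-theory.

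The map $M_E\to V(B)$ is surjective and reflects the order. In particular it matches the p-ideals. If $p_a\sim p_b$, then $a$ and $b$ generate the same ideal of $C^*(E)$ and have the same class in its $K_0$-group, so $a=b$ by Lemma~\ref{basic}(1). This proves (1), and (4) follows.

A vertex generating an ideal of infinite type satisfies $2v\le v$, so it is on no isolated cycle. Hence the isolated cycles are the loops at the $c_I$. This proves (3), and $\Phi$ is injective by (F5). Property (2) holds for $p=p_{c_I}$ by (S3). It follows for all $p$ as in (2), since by (1) they are subequivalent to multiples of $p_{c_I}$.
\end{proof}

\subsection{Sufficient conditions for realizations}\label{suff-subsec}

\begin{theorem}\label{stable}
In Proposition~\ref{model}, the map $\Phi\otimes\mathrm{id}\colon C^*(E)\otimes\K\to B\otimes\K$ is approximately unitarily equivalent to an isomorphism. In particular, \textup{(G1)--(G4)} are sufficient in Theorem~A.
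\end{theorem}

\begin{proof}
Write this inclusion as $B_0\subseteq B_1$. In a stable algebra, two finite orthogonal families of projections that are termwise equivalent are conjugate by a unitary in the unitization. Proposition~\ref{model} and Lemma~\ref{basic}(3) give the following for each projection $p\in B_0$.
\begin{itemize}
\item[$(\ast)$] The inclusion $U(pB_0p)\to U(pB_1p)$ is bijective on path components. If $p$ generates a circular ideal $I$ of $B_1$, each unitary of $pB_1p$ is homotopic to a unitary of $pB_0p$ that agrees with it modulo $I^\circ$.
\end{itemize}
For the second statement, use Proposition~\ref{model}(2) to lift the discrepancy, which is a product of exponentials.

We verify the hypothesis of Theorem~\ref{elliott}. Fix finite sets $X\subseteq B_0$ and $Y\subseteq B_1$. By \S\ref{prelim-sec}, $X$ is almost contained in the image of a map $\iota\colon C^*(G)\to B_0$, where $G$ is finite and its isolated cycles are isolated loops of $E$. Let $\delta>0$. By (G1) and (F6) there are a limit map $\psi\colon C^*(F)\to B_1$ and a map $\chi\colon C^*(G)\to C^*(F)$ such that the image of $\psi$ almost contains $Y$, and $\psi\chi$ is within $\delta$ of $\iota$ on the generators.

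We first move $\psi$ into $B_0$. Since $V(B_0)=V(B_1)$, after a unitary conjugation the projections $\psi(p_v)$ lie in $B_0$, and they extend to a Cuntz-Krieger $F$-family $\{\psi(p_v),s_e'\}$ in $B_0$. The two families differ by the unitaries $u_v=\sum_{e\in vF^1}s_e'\psi(s_e)^*$. By $(\ast)$ we can multiply the $s_e'$ by unitaries of $\psi(p_v)B_0\psi(p_v)$ so that the $u_v$ satisfy the hypotheses of Proposition~\ref{unique}. Thus, for the original $\psi$, there are $\psi'\colon C^*(F)\to B_0$ and a unitary $U$ with $U\psi U^*$ as close to $\psi'$ as we wish. In particular $UYU^*$ is almost in $B_0$, and $\iota':=\psi'\chi$ is within $2\delta$ of $U\iota U^*$ on the generators.

It remains to show that a unitary $U'$ in the unitization of $B_0$ conjugates $\iota'$ to within $O(\delta)$ of $\iota$ on the generators, with a constant depending only on $G$. Then $U'U$ almost commutes with $X$ and moves $Y$ almost into $B_0$.

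The vertex projections of $\iota$ and $\iota'$ are equivalent in $B_1$, hence in $B_0$. So after conjugating $\iota'$ and adjusting $U$, we may assume that they are equal. Write $\{p_v,s_e\}$ for the family of $\iota$, and let $w_v$ be the unitary part of $p_vUp_v$. By $(\ast)$ and a further conjugation from $B_0$, we may assume that $w_v\in U_0(p_vB_1p_v)$, and that $w_v\equiv p_v$ modulo $\gen{p_v}^\circ$ at each isolated loop.

Now $\iota'$ sends the generator for $e$ to $u_{s(e)}s_e$, where $u_v\in U(p_vB_0p_v)$ is within $O(\delta)$ of $w_v\sum_{e\in vG^1}s_ew_{r(e)}^*s_e^*$. For small $\delta$, $(\ast)$ gives $u_v\in U_0(p_vB_0p_v)$. At an isolated loop, the image of $u_v$ in $C(\T)$ is within $O(\delta)$ of $1$, and we can make it equal to $1$ by changing $u_v$ by $O(\delta)$. Proposition~\ref{unique}, applied in $B_0$, now provides $U'$.
\end{proof}

To pass from stable isomorphism to isomorphism, we use a contraction of the kind studied by Crisp and Gow \cite{CG}. For a finite or infinite sequence $u=(u_j)$ of vertices of $E$, put
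\[
A(E,u)=\overline{\operatorname{span}}\{p_{u_i}xp_{u_j}\otimes e_{ij}:x\in C^*(E)\}\subseteq C^*(E)\otimes\K.
\]
Let $H_n$ be the saturated hereditary set generated by $\{u_j:j>n\}$.

\begin{lemma}\label{scale}
Let $E$ be row-finite with no sinks. Suppose that every vertex is reached from some $u_j$, and that $E^0\setminus H_n$ is finite for all $n$. Then $A(E,u)$ is the $C^*$-algebra of a row-finite graph with no sinks.
\end{lemma}

\begin{proof}
List the vertices as $w_1,w_2,\dots$, and let $n(i)$ be the largest $n\le i$ with $w_i\in H_n$. For each $j$, only finitely many $i$ have $n(i)<j$. By (F2) there is $l_i\ge1$ such that each vertex of $r(w_iE^{l_i})$ is reached from some $u_j$ with $j>n(i)$. Fix such an index and such a path for each of these vertices. Each index $j$ is used finitely often, so we can choose $k_j$ larger than the lengths of all its paths. Put $Z=\bigcup_jr(u_jE^{k_j})$.

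An infinite path from $w_i$ passes at time $l_i$ through the end of one of the chosen paths, so it meets $Z$ later. By K\"onig's lemma, for each vertex $w$ the set $R_w$ of paths from $w$ that end at their first visit to $Z$ at a positive time is finite. It is nonempty, and $p_w=\sum_{\mu\in R_w}s_\mu s_\mu^*$.

Let $F$ be the graph with vertices $Z$ and edges $\bigcup_{v\in Z}R_v$. It is row-finite with no sinks, and the $p_v$ and $s_\mu$ form a Cuntz-Krieger $F$-family. The gauge action on $C^*(E)$ shows that the spectral condition in (F5) holds, so $C^*(F)$ embeds in $C^*(E)$. The formula for $p_w$ shows that its image is the whole corner determined by $Z$.

Decomposing $p_{u_j}$ along $u_jE^{k_j}$ gives $A(E,u)\cong A(F,u')$, where each $v\in Z$ occurs in $u'$ some number $m_v\in\{1,2,\dots,\infty\}$ of times. This is the $C^*$-algebra of the graph obtained from $F$ by adding, for each $v$, $m_v-1$ sources that each emit a single edge to $v$.
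\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~B]
Apply Proposition~\ref{model} and Theorem~\ref{stable} to $A\otimes\K$. We obtain $A\otimes\K\cong C^*(E)\otimes\K$, by an isomorphism that matches ideals as $\Phi$ does. Since $A$ is separable, it has an increasing sequence of projections as an approximate unit. By (F1) the successive differences split into projections equivalent to vertex projections. So $A\cong A(E,u)$ for some $u$, and the quotient of $A$ by the ideal $J$ corresponding to $H_n$ is unital or zero.

Fix $n$, take $J_k$ and $I_k$ as in (G5), and let $C$ be the finite set $\bigcup_kC_{I_k}$. Consider an infinite path that avoids $H_n$, and let $k\geq1$ be least such that it enters $\V_{J_k}$. By (F2) it eventually enters $\V_{J_{k-1}}$ or the set of vertices reached from $C_{I_k}$. As $I_k^\circ\subseteq J_{k-1}$, it must enter $C_{I_k}$.

By K\"onig's lemma, only finitely many paths start in $C\cup\{u_j:j\le n\}$ and afterwards avoid $C\cup H_n$. So only finitely many vertices outside $H_n$ are reached from the $u_j$. Restricting $E$ to the vertices reached from the $u_j$ does not change $A(E,u)$, and Lemma~\ref{scale} applies.
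\end{proof}

\subsection{Obstructions to realizations}\label{nec-subsec}
The next result completes the proofs of Theorems~A and~B. Indeed, (G1)--(G4) are invariant under stable isomorphism, and the finite sums of vertex projections form an approximate unit.

\begin{proposition}
If $E$ is row-finite with no sinks, then $C^*(E)$ satisfies \textup{(G1)--(G5)}.
\end{proposition}

\begin{proof}
We verified (G1) in \S\ref{prelim-sec}. Condition (G3) follows from (F2) and (F4). In (G4), $\kappa$ is a kernel vector, and passing to a quotient restricts it to fewer vertices. So the smallest ideal is generated by $J$ and the support of $\kappa$.

For (G2), a properly infinite projection is equivalent to a properly infinite projection $p$ over one of the finite subgraphs $F$ of \S\ref{prelim-sec}. Let $I$ be the ideal that $p$ generates in $C^*(F)$. Let $K\subseteq I$ be generated by those components in $I$ that are not isolated cycles. If $K\ne I$, then $I/K$ has a quotient Morita equivalent to $\C$ or $C(\T)$. The image of $p$ there is nonzero and finite, which is impossible. So $K=I$, and (F3) gives (G2).

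If $C^*(E)/J$ is unital, only finitely many vertices lie outside $J$. List the components among them as $C_1,\dots,C_n$, so that $C_k$ does not reach $C_l$ for $l>k$. Let $I_k$ be generated by $C_k$, and put $J_k=J+I_1+\dots+I_k$. Since $C_k$ is finite and has finitely many exits, (F3) and (F4) show that $I_k$ is of Cuntz-Krieger type. Every long path that leaves $C_k$ enters $J$ or an earlier component, so $I_k^\circ\subseteq J_{k-1}$ by (F2). In the same way $J_n=C^*(E)$.
\end{proof}

\begin{corollary}\label{four-classes}
Let $A$ be a nonzero $C^*$-algebra with no nonzero unital quotient. Then the following are equivalent:
\begin{enumerate}
\item $A$ has an approximate unit of projections and satisfies \textup{(G1)--(G4)}.
\item $A$ is the $C^*$-algebra of a row-finite graph with no sinks.
\item $A$ is a graph $C^*$-algebra.
\item $A$ is an Exel-Laca algebra.
\item $A$ is an ultragraph $C^*$-algebra.
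\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~B gives $(1)\Rightarrow(2)$. Condition (2) implies (3) and (4), and each of these implies (5) \cite[\S2]{KST}. An ultragraph algebra has an approximate unit of projections and is Morita equivalent to a graph algebra \cite{KMST}. So $(5)\Rightarrow(1)$ by Theorem~A.
\end{proof}

\section{A summary of the obstructions}\label{summary-sec}

Each algebra in Table~\ref{tab} has an approximate unit of projections and fails exactly one of (G1)--(G5).

\begin{table}[htp]
\begin{tabular}{||c|c|c||}\hline
Example & $C^*$-algebra & Condition that fails\\ \hline
(a) & (Bunce-Deddens algebra)${}\otimes\K$ & (G1)\\
(b) & $C(\text{Cantor set})\otimes\OO_2\otimes\K$ & (G2)\\
(c) & $A_c\otimes\K$ & (G3)\\
(d) & $A_d\otimes\K$ & (G4)\\
(e) & $M_{2^\infty}$ & (G5)\\ \hline
\end{tabular}
\medskip
\caption{Independence of the five conditions}\label{tab}
\end{table}

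The first four algebras are stable, so (G5) holds vacuously. Let $C$ be the graph with vertices $y,y'$ and vertex matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Then $K_1(C^*(C))\cong\Z$ is generated by $\rho_y-\rho_{y'}$.

\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item This algebra is simple and stably finite, so (G2)--(G4) hold. It is neither AF nor purely infinite, so it is not a graph algebra \cite{BPRS}, and (G1) fails. It is nevertheless a direct limit of $C^*$-algebras of cycles. So the requirement on isolated cycles in (G1) cannot be dropped.

\item This is a direct limit of finite direct sums of copies of $\OO_2$, and all its subquotients have zero $K$-theory. It has properly infinite projections but no local ideals.

\item Map both vertices of $C$ to orthogonal nonzero projections of class zero in $C^*(C)$. By Lemma~\ref{basic}(1) this extends to an endomorphism. By Lemma~\ref{basic}(3) we can twist the edges at $y$ so that it multiplies $K_1$ by $2$. The stationary limit $A_c$ is simple and purely infinite, and $K_1(A_c)=\Z[1/2]$.

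\item Let $F_n$ be the chain $x_1\to\dots\to x_{n-1}\to C$, with two loops at each $x_k$. The nonzero ideals of $C^*(F_n)$ form a chain $I_1^n\supset\dots\supset I_n^n$, and the inclusions are isomorphisms on $K_1\cong\Z$. Map the vertices of the $k$th component of $F_n$ to orthogonal projections that generate $I_k^{n+1}$ and have class zero. As in (c), this extends to a $*$-homomorphism $C^*(F_n)\to C^*(F_{n+1})$ that is an isomorphism on $K_1$.

The nonzero ideals of the limit $A_d$ form a chain $I_1\supset I_2\supset\cdots$ of ideals of infinite type, with $K_*(I_k/I_{k+1})=0$. So (G1)--(G3) hold. The generator of $K_1(A_d)\cong\Z$ vanishes in every proper quotient, so (G4) fails.

\item This is a unital AF-algebra.
\end{enumerate}

\end{document}
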